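\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}^\infty_c}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Singularities of tempered oscillatory integrals]{A short proof of the global wave front set bound for tempered oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

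\begin{document}

\begin{abstract}
Coriasco and Schulz proved that an oscillatory integral $I_\varphi(a)$ with an admissible inhomogeneous $\SG$-phase function is a tempered distribution, whose global wave front set lies in the set of stationary phase of $\varphi$. We derive both facts, in full generality, from one elementary estimate. The proof uses a single integration by parts formula and no decomposition of the amplitude according to the stationary points. As an application, we obtain a sharper bound for the singularities, and show by an example that the improvement can be strict.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Many solutions of linear partial differential equations can be written as oscillatory integrals
\begin{equation}\label{eq:I}
[I_\varphi(a)](x)=\int_{\RR^s}e^{i\varphi(x,\xi)}a(x,\xi)\,\dd\xi,\qquad x\in\RR^d,
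\end{equation}
and one wants to read off their singularities from $\varphi$. If $\varphi$ is homogeneous of degree one in $\xi$, a theorem of L.~H\"ormander \cite{Ho71} confines the wave front set to the points $(x,\nabla_x\varphi)$ with $\nabla_\xi\varphi=0$. J.~Zahn \cite{Za11} extended this to inhomogeneous phases of any positive order.

For tempered distributions, lack of decay at infinity also counts as a singularity. It is recorded by the global wave front set $\WF$ of R.~Melrose \cite{Me94}, see also \cite{CM03}. S.~Coriasco and R.~Schulz \cite{CS12} attached to each admissible $\SG$-phase function $\varphi$ a set of stationary phase $\SP_\varphi$, which may contain points at infinity. Their main result, \cite[Theorem 3.4]{CS12}, is that
\begin{equation}\label{eq:main}
\WF(I_\varphi(a))\subset\SP_\varphi
\end{equation}
for every $\SG$-symbol $a$. The theorem is recalled in \cite[Theorem 1.24]{CS14}, and these integrals are the local model for the Lagrangian distributions of \cite{CDS18}.

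The proof in \cite{CS12}, like the one in \cite{Za11}, has three stages, each with its own regularizing operator. The first operator defines $I_\varphi(a)$. The second acts in $\xi$ and disposes of amplitudes supported away from the set $M_\varphi$ where $\nabla_\xi\varphi$ degenerates. The third acts in $x$ and treats amplitudes supported near $M_\varphi$. Each operator divides by a function that may vanish, so it has to be localized, and the stages are joined by coverings and cut-offs adapted to $M_\varphi$. We know of no simpler proof of \eqref{eq:main} in the literature, though we have not been able to consult the thesis \cite{Sc14}.

Here the three stages are replaced by one. If $(y,q)\notin\SP_\varphi$, then
\begin{quote}
\emph{the shifted phase $\varphi(x,\xi)-x\cdot p$ is again admissible, uniformly for $x$ near $y$, $p$ near $q$, and all $\xi\in\RR^s$.}
\end{quote}
This follows from the definitions by passing to a convergent subsequence. Consequently, the estimate that defines $I_\varphi(a)$, proved with the parameter $p$ included, already gives \eqref{eq:main}. For that estimate we use the fixed operator $1-\jb{x}^2\Delta_x-\jb{\xi}^2\Delta_\xi$. It multiplies the exponential by a function of real part at least $1$, so no denominator ever vanishes. The set $M_\varphi$ does not enter the analysis at all, and the three components of $\WF$ are treated at once.

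The tools are classical. Viewing $\varphi-x\cdot p$ as a non-stationary phase in $(x,\xi)$ jointly is H\"ormander's idea in \cite[Theorem 8.1.9]{Ho03}, where $\varphi$ is homogeneous and $x$ stays bounded. That route was set aside in \cite{CS12} because unbounded sets must be handled. Second order regularizing operators are also standard, and one in the variable $\xi$ alone appears, for another purpose, in \cite[Subsection 4.5]{CS12}. The approximation of symbols is the usual one, cf.\ \cite[Chapter 1]{GS94}. Our contribution is to show that, thanks to the uniform admissibility above, these tools suffice in the global inhomogeneous setting. From \cite{CS12} we take the definitions and none of the results.

Section \ref{sec:prel} collects notation and elementary facts about symbols. In Section \ref{sec:osc} we prove the estimate and construct $I_\varphi(a)$. Section \ref{sec:sing} contains the proof of \eqref{eq:main}. In Section \ref{sec:app} we record the sharper bound that the same argument gives.

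\section{Preliminaries}\label{sec:prel}

\subsection{Compactification and the global wave front set}
We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\cF u(p)=\int e^{-ix\cdot p}u(x)\,\dd x$. The notation $f\lesssim g$, or $g\gtrsim f$, means $f\le Cg$ with $C>0$ independent of the variables. The map $x\mapsto x/\jb{x}$ identifies $\RR^d$ with the interior of the closed unit ball, so that $\BB^d=\RR^d\sqcup\SSS^{d-1}$ is a compact metric space.

A \emph{cut-off at} $y\in\RR^d$ is a function in $\Cc(\RR^d)$ equal to $1$ near $y$. A \emph{cut-off at} $y\in\SSS^{d-1}$ is a function $(1-\kappa(x/R))\,g(x/|x|)$, where $R>0$, $\kappa$ is a cut-off at $0$, and $g\in\mathcal{C}^\infty(\SSS^{d-1})$ satisfies $g(y)\ne0$. Every neighbourhood of a point $y\in\BB^d$ contains the support of some cut-off at $y$.

\begin{definition}\label{def:wf}
Let $u\in\Sw'(\RR^d)$. A point $(y,q)\in\partial(\BB^d\times\BB^d)$ lies outside the \emph{global wave front set} $\WF(u)\subset\partial(\BB^d\times\BB^d)$ if there are cut-offs $\psi$ at $y$ and $\theta$ at $q$ such that $\theta\,\cF(\psi u)\in\Sw(\RR^d)$.
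\end{definition}

This is \cite[Definition 1.2]{CS12} written in one formula. For $y\in\RR^d$ it gives H\"ormander's wave front set. For $y\in\SSS^{d-1}$ it says that $q$ is not in the cone singular support of $\cF(\psi u)$.

\subsection{Symbols}
For a smooth function $b$ on $\RR^d\times\RR^s$ set
\begin{align*}
[b]_k(x,\xi)&=\max_{|\alpha|+|\beta|\le k}\jb{x}^{|\alpha|}\jb{\xi}^{|\beta|}\,|\partial_x^\alpha\partial_\xi^\beta b(x,\xi)|,\\
\|b\|_{m,\mu,k}&=\sup_{x,\xi}\ \jb{x}^{-m}\jb{\xi}^{-\mu}\,[b]_k(x,\xi).
\end{align*}
The space $\SG^{m,\mu}$ consists of those $b$ for which all the seminorms $\|b\|_{m,\mu,k}$ are finite, and $\SG$ is the union of these spaces. Cut-offs in $x$ belong to $\SG^{0,0}$. We have the pointwise inequalities
\begin{equation}\label{eq:rules}
[bc]_k\lesssim[b]_k[c]_k,\qquad [1/b]_k\lesssim|b|^{-1}\big([b]_k/|b|\big)^k\quad\text{where }b\neq0,
\end{equation}
with constants depending only on $k,d,s$. The first is Leibniz' rule. The second holds because $\partial^\gamma(1/b)$ is a linear combination of products $b^{-1}\prod_i(\partial^{\gamma_i}b/b)$ with $\gamma_i\neq0$ and $\sum_i\gamma_i=\gamma$.

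Fix $\chi\in\Cc(\RR^{d+s})$ equal to $1$ on the unit ball. For $a\in\SG^{m,\mu}$ and $j\ge1$, put $a_j=\chi(\cdot/j)\,a\in\Cc(\RR^{d+s})$. The functions $\chi(\cdot/j)$ are bounded in $\SG^{0,0}$, since $\jb{x},\jb{\xi}\lesssim j$ on their supports, and they equal $1$ where $\jb{x}\jb{\xi}<j$. Hence, uniformly in $j$ and $a$,
\begin{equation}\label{eq:approx}
\|a_j\|_{m,\mu,k}\lesssim\|a\|_{m,\mu,k},\qquad
\|a-a_j\|_{m+1,\mu+1,k}\lesssim j^{-1}\|a\|_{m,\mu,k}.
\end{equation}

\section{Oscillatory integrals as tempered distributions}\label{sec:osc}

From now on $n,\nu>0$ and $\varphi\in\SG^{n,\nu}$ is real-valued. For $p\in\RR^d$ we set
\begin{align*}
\rho(x,\xi)&=\jb{x}^n\jb{\xi}^\nu,\\
H(x,\xi,p)&=1+\jb{x}^2|\nabla_x\varphi(x,\xi)-p|^2+\jb{\xi}^2|\nabla_\xi\varphi(x,\xi)|^2.
\end{align*}

\begin{definition}[{\cite[Definition 2.5]{CS12}}]
The phase function $\varphi$ is \emph{admissible} if $\jb{x}^2|\nabla_x\varphi|^2+\jb{\xi}^2|\nabla_\xi\varphi|^2\gtrsim\rho^2$ outside a compact set. Equivalently, $H(x,\xi,0)\gtrsim\rho^2$ on all of $\RR^d\times\RR^s$.
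\end{definition}

\begin{theorem}[{\cite[Theorem 2.7]{CS12}}]\label{thm:def}
Let $\varphi$ be admissible. There is a unique linear map $I_\varphi\colon\SG\to\Sw'(\RR^d)$ which is given by \eqref{eq:I} on $\Sw(\RR^{d+s})$ and is continuous on each $\SG^{m,\mu}$.
\end{theorem}

Both this theorem and \eqref{eq:main} follow from one estimate for the integrals
\[
J(b,p)=\iint e^{i(\varphi(x,\xi)-x\cdot p)}\,b(x,\xi)\,\dd x\,\dd\xi,\qquad b\in\Cc(\RR^{d+s}).
\]

\begin{lemma}\label{lem:est}
Let $A,B\subset\RR^d$ be sets such that
\begin{equation}\label{eq:adm}
H\gtrsim\rho^2\quad\text{on }A\times\RR^s\times B.
\end{equation}
Let $m,\mu\in\RR$, and let $N\ge0$ be an integer with $Nn>m+d$ and $N\nu>\mu+s$. Then
\[
|J(b,p)|\lesssim\|b\|_{m,\mu,2N}\,\jb{p}^{-N},
\]
uniformly for $p\in B$ and for $b\in\Cc(\RR^{d+s})$ supported in $A\times\RR^s$.
\end{lemma}

\begin{proof}
Let $\Phi=\varphi-x\cdot p$ and $P=1-\jb{x}^2\Delta_x-\jb{\xi}^2\Delta_\xi$. Then
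\[
Pe^{i\Phi}=We^{i\Phi},\qquad W=H-i\jb{x}^2\Delta_x\Phi-i\jb{\xi}^2\Delta_\xi\Phi,
\]
and $|W|\ge H\ge1$. So $Tb={}^t\!P(b/W)$ is defined everywhere and does not enlarge supports, and integration by parts gives
\begin{equation}\label{eq:parts}
J(b,p)=\iint e^{i\Phi}\,T^Nb\,\dd x\,\dd\xi.
\end{equation}

Put $\lambda=\rho+\jb{x}|p|\ge1$. For every $k$ we have $[\Phi]_k\lesssim\lambda$, and therefore $[W]_k\lesssim1+[\Phi]_{k+2}^2\lesssim\lambda^2$. On the other hand, on $A\times\RR^s\times B$ the hypothesis gives
\[
\lambda\le\rho+\jb{x}|\nabla_x\varphi|+\jb{x}|\nabla_x\varphi-p|\lesssim\rho+H^{1/2}\lesssim H^{1/2},
\]
so that $|W|\gtrsim\lambda^2$ there. Since $\lambda\ge\rho$ and $\lambda\ge\jb{p}$, we get from \eqref{eq:rules}
\[
[1/W]_k\lesssim\lambda^{-2}\le(\rho\jb{p})^{-1}\quad\text{on }A\times\RR^s\times B.
\]
The transpose ${}^t\!Pc=c-\Delta_x(\jb{x}^2c)-\Delta_\xi(\jb{\xi}^2c)$ satisfies $[{}^t\!Pc]_k\lesssim[c]_{k+2}$. Thus $[Tb]_k\lesssim(\rho\jb{p})^{-1}[b]_{k+2}$ on the same set, and by iteration
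\[
|T^Nb|\lesssim(\rho\jb{p})^{-N}[b]_{2N}\le\|b\|_{m,\mu,2N}\,\jb{p}^{-N}\jb{x}^{m-Nn}\jb{\xi}^{\mu-N\nu}.
\]
The right-hand side is integrable in $(x,\xi)$, and \eqref{eq:parts} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Admissibility is \eqref{eq:adm} with $A=\RR^d$ and $B=\{0\}$. For $b\in\Cc(\RR^{d+s})$ and $f\in\Sw(\RR^d)$ we have $\jb{I_\varphi(b),f}=J(fb,0)$. So, for any $m,\mu$ and $N$ large,
\begin{equation}\label{eq:cont}
|\jb{I_\varphi(b),f}|\lesssim\|b\|_{m,\mu,2N}\,\|f\|_{0,0,2N},
\end{equation}
where the last factor is a continuous seminorm on $\Sw(\RR^d)$.

Let $a\in\SG^{m,\mu}$. By \eqref{eq:approx}, and \eqref{eq:cont} with orders $(m+1,\mu+1)$, the limit $\jb{I_\varphi(a),f}:=\lim_j\jb{I_\varphi(a_j),f}$ exists. It is linear in $a$ and $f$, and it satisfies \eqref{eq:cont} with $a$ in place of $b$, by the first bound in \eqref{eq:approx}. For $a\in\Sw(\RR^{d+s})$ it agrees with \eqref{eq:I}, by dominated convergence. Uniqueness holds because $a_j\to a$ in $\SG^{m+1,\mu+1}$.
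\end{proof}

\section{Stationary phase and singularities}\label{sec:sing}

\begin{definition}[{\cite[Definition 3.1]{CS12}}]\label{def:sp}
A point of $\partial(\BB^d\times\BB^s)$ lies outside $M_\varphi\subset\partial(\BB^d\times\BB^s)$ if $\jb{\xi}|\nabla_\xi\varphi|\gtrsim\rho$ at the finite points of one of its neighbourhoods in $\BB^d\times\BB^s$.

Let $\pi_M\colon M_\varphi\times\BB^d\to\BB^d\times\BB^d$ be the projection $(y,\omega,q)\mapsto(y,q)$. A point of $\partial(\BB^d\times\BB^d)$ lies outside the \emph{set of stationary phase} $\SP_\varphi\subset\partial(\BB^d\times\BB^d)$ if it has an open neighbourhood $U$ in $\BB^d\times\BB^d$ such that
\begin{equation}\label{eq:sp}
|\nabla_x\varphi(x,\xi)-p|\gtrsim\jb{x}^{n-1}\jb{\xi}^\nu+|p|
\end{equation}
at the finite points $(x,\xi,p)$ of some open neighbourhood $V$ of $\pi_M^{-1}(U)$ in $\BB^d\times\BB^s\times\BB^d$.
\end{definition}

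\begin{theorem}[{\cite[Theorem 3.4]{CS12}}]\label{thm:main}
Let $\varphi$ be an admissible phase function of order $(n,\nu)$ and let $a\in\SG$. Then $\WF(I_\varphi(a))\subset\SP_\varphi$.
\end{theorem}

We first check that the hypothesis of Lemma \ref{lem:est} holds near every non-stationary point.

\begin{lemma}\label{lem:geo}
Let $(y,q)\in\partial(\BB^d\times\BB^d)\setminus\SP_\varphi$. Then \eqref{eq:adm} holds with $A$ and $B$ the finite parts of suitable neighbourhoods of $y$ and $q$ in $\BB^d$.
\end{lemma}

\begin{proof}
Otherwise there are points $(x_j,\xi_j,p_j)\in\RR^d\times\RR^s\times\RR^d$ with
\begin{equation}\label{eq:seq}
x_j\to y,\qquad p_j\to q,\qquad H(x_j,\xi_j,p_j)=o\big(\rho(x_j,\xi_j)^2\big).
\end{equation}
Passing to a subsequence, we may assume $\xi_j\to\omega\in\BB^s$. Each of the three summands of $H$ is $o(\rho^2)$ along the sequence, and we use them in turn.

From $1=o(\rho^2)$ we get $(y,\omega)\in\partial(\BB^d\times\BB^s)$. From $\jb{\xi}|\nabla_\xi\varphi|=o(\rho)$ we then get $(y,\omega)\in M_\varphi$. So, with $U$ and $V$ as in Definition \ref{def:sp}, we have $(y,\omega,q)\in\pi_M^{-1}(U)$, and $(x_j,\xi_j,p_j)\in V$ for large $j$. Now $\jb{x}|\nabla_x\varphi-p|=o(\rho)$ contradicts \eqref{eq:sp}.
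\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a\in\SG^{m,\mu}$ and $(y,q)\in\partial(\BB^d\times\BB^d)\setminus\SP_\varphi$. Take $A,B$ from Lemma \ref{lem:geo}, a cut-off $\psi$ at $y$ supported in $A$, and a cut-off $\theta$ at $q$ supported in $B$. For $b\in\Cc(\RR^{d+s})$ we have
\[
\partial_p^\gamma\,\cF(\psi I_\varphi(b))(p)=J\big((-ix)^\gamma\psi b,\,p\big).
\]
Multiplication by $x^\gamma\psi$ maps $\SG^{m+1,\mu+1}$ continuously into $\SG^{m+1+|\gamma|,\mu+1}$, and all derivatives of $\theta$ are bounded. Hence, by Lemma \ref{lem:est}, for each $\gamma$ and all large $N$,
\[
\sup_{p\in\RR^d}\ \jb{p}^N\big|\partial_p^\gamma\big(\theta\,\cF(\psi I_\varphi(b))\big)(p)\big|\lesssim\|b\|_{m+1,\mu+1,2N}.
\]
Taking $b=a_j-a_l$ and using \eqref{eq:approx}, we see that $\theta\,\cF(\psi I_\varphi(a_j))$ is a Cauchy sequence in $\Sw(\RR^d)$. It converges in $\Sw'(\RR^d)$ to $\theta\,\cF(\psi I_\varphi(a))$, which therefore belongs to $\Sw(\RR^d)$. Thus $(y,q)\notin\WF(I_\varphi(a))$.
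\end{proof}

\section{Application: a smaller stationary set}\label{sec:app}

Let $\Sigma_\varphi$ be the set of those $(y,q)\in\partial(\BB^d\times\BB^d)$ for which a sequence satisfying \eqref{eq:seq} exists.

\begin{corollary}\label{cor:sharp}
If $\varphi$ is admissible and $a\in\SG$, then
\[
\WF(I_\varphi(a))\subset\Sigma_\varphi\subset\SP_\varphi.
\]
\end{corollary}

\begin{proof}
The proof of Lemma \ref{lem:geo} shows the second inclusion. Near a point outside $\Sigma_\varphi$ condition \eqref{eq:adm} holds, and the proof of Theorem \ref{thm:main} uses nothing else about the point.
\end{proof}

In $\Sigma_\varphi$ the quantities $\nabla_\xi\varphi$ and $\nabla_x\varphi-p$ must degenerate along the same sequence, whereas in $\SP_\varphi$ they may do so along different ones. This can make a large difference.

\begin{example}[A logarithmic spiral]
Let $d=2$, $s=1$, $e(\tau)=(\cos\tau,\sin\tau)$ and
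\[
\varphi(x,\xi)=\jb{\xi}\,x\cdot e(\tau),\qquad\tau=\log\jb{\xi}.
\]
Then $\varphi\in\SG^{1,1}$. If $Q$ denotes the rotation by $\pi/4$, we have
\[
\nabla_x\varphi=\jb{\xi}\,e(\tau),\qquad\jb{\xi}\,\partial_\xi\varphi=\sqrt2\,\xi\;x\cdot Qe(\tau).
\]
Since $|\nabla_x\varphi|=\jb{\xi}$, the phase is admissible. Let $(y,q)\in\RR^2\times\SSS^1$.

The function $y\cdot Qe(\tau)$ has arbitrarily large zeros, so $(y,+\infty)\in M_\varphi$. Choose $\xi_j\to+\infty$ with $e(\log\jb{\xi_j})=q$, and put $p_j=\jb{\xi_j}q$. Then $(y,\xi_j,p_j)\to(y,+\infty,q)$, and the left-hand side of \eqref{eq:sp} vanishes at these points. Hence $\SP_\varphi\supset\RR^2\times\SSS^1$, and Theorem \ref{thm:main} says nothing about the classical wave front set.

Now suppose that a sequence satisfies \eqref{eq:seq}, and write $\tau_j=\log\jb{\xi_j}$. Then
\[
|\xi_j|\to\infty,\qquad p_j/\jb{\xi_j}-e(\tau_j)\to0,\qquad x_j\cdot Qe(\tau_j)\to0.
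\]
It follows that $e(\tau_j)\to q$ and $y\cdot Qq=0$. By Corollary \ref{cor:sharp}, for every $a\in\SG$,
\[
\WF(I_\varphi(a))\cap(\RR^2\times\SSS^1)\subset\{(y,q)\colon y\cdot Qq=0\},
\]
which is a hypersurface in $\RR^2\times\SSS^1$.
\end{example}

\end{document}
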